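\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Lefschetz pencils from a lattice triangle]{Lefschetz pencils on the complex projective plane from a lattice triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of a theorem of Ju A Lee, which assembles a Lefschetz pencil on $\CC P^2$ of genus $\frac{(d-1)(d-2)}{2}$, with $d^2$ base points and $3(d-1)^2$ critical points, from the pencil for $d-1$ and from $8$-holed torus relations. We write down one explicit pencil for each convex polygon in the triangular lattice. Its critical values gather at the lattice points, and the vanishing cycles at a lattice point depend only on the triangles around it. Lee's formula follows by regrouping the lattice points. Our pencil is holomorphic, so we also obtain Lee's conjecture that the pencil of degree $d$ curves can be bred from genus $1$ pencils for every $d$.
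\end{abstract}

\maketitle

\section{Introduction}

By the work of Donaldson \cite{Don} and Gompf \cite{Go}, symplectic $4$-manifolds can be studied through Lefschetz pencils, and hence through positive factorizations in mapping class groups. The first examples are the Lefschetz pencils $h_d:\PP^2\dashrightarrow\PP^1$ of plane curves of degree $d$, whose genus is $g_d=\frac{(d-1)(d-2)}{2}$. The factorization of $h_2$ is the lantern relation. That of $h_3$ is the $9$-holed torus relation of Korkmaz and Ozbagci \cite{KO}, as Hamada and Hayano proved in \cite{HH}. Auroux and Katzarkov \cite{AK} gave a formula that passes from $d$ to $2d$.

Lee \cite[Theorem 1.2]{Lee} found a formula that passes from $d-1$ to $d$. It produces a symplectic pencil with the numerical invariants of $h_d$ on a manifold diffeomorphic to $\PP^2$. The proof rearranges the genus $1$ relations of \cite{HH} by Hurwitz moves and combines them in an induction. It then recognizes the total space from a signature computation and the classification theory of symplectic $4$-manifolds. Whether the pencil is holomorphic is left open there.

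We prove Lee's theorem with $h_d$ itself as the pencil. Let $\Sigma_g^b$ be the compact oriented surface of genus $g$ with $b$ boundary components, $\Gamma_g^b$ its mapping class group, and $t_c$ the right-handed Dehn twist about $c$.

\begin{theorem}\label{thm:main}
Let $d\ge4$. The holomorphic, and hence symplectic, Lefschetz pencil $h_d$ on $\PP^2$, of genus $g_d$ with $d^2$ base points and $3(d-1)^2$ critical points, has a monodromy factorization
\begin{equation}\label{eq:main}
j(B_{3(d-2)^2}\cdots B_{d-1})\,i_{d-2}(\mathbb B_1)\,i_{d-3}(\mathbb B_2)\cdots i_2(\mathbb B_2)\,i_1(\mathbb A)=t_{\delta_1}\cdots t_{\delta_{d^2}}
\end{equation}
in $\Gamma_{g_d}^{d^2}$ with the following properties.
\begin{itemize}
\item $B_{3(d-2)^2}\cdots B_1$ is a monodromy factorization of $h_{d-1}$.
\item $\mathbb A$ consists of $9$ consecutive twists of the $8$-holed torus relation on $\PP^2\#\overline{\PP^2}$.
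\item $\mathbb B_1$ and $\mathbb B_2$ consist of $8$ and $7$ consecutive twists of the $8$-holed torus relation on $\PP^1\times\PP^1$.
\item $i_1,\dots,i_{d-2}$ embed $\Sigma_1^8$ in $\Sigma_{g_d}^{d^2}$ as a chain: consecutive images meet in a copy of $\Sigma_0^4$, and the other pairs are disjoint.
\item $j$ embeds $\Sigma_{g_{d-1}}^{(d-1)^2}$ in $\Sigma_{g_d}^{d^2}$, and its image meets this chain in a copy of $\Sigma_0^{2d-3}$.
\end{itemize}
\end{theorem}

The same argument gives \cite[Corollary 1.4]{Lee} in the stronger form conjectured in \cite[Remark 1.5]{Lee}. That form was proved for $d=4$ in \cite[Theorem 1.6]{Lee} by a braid monodromy computation.

\begin{corollary}\label{cor:breed}
For every $d\ge4$, a monodromy factorization of $h_d$ is obtained by breeding $g_d$ relations of genus $1$ holomorphic pencils, namely one $9$-holed torus relation and $g_d-1$ $8$-holed torus relations.
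\end{corollary}

\begin{remark}
The embeddings and curves of \cite{Lee} are specified by figures. Ours are specified in Section~\ref{sec:top}, and the embeddings overlap in the same way. We have not compared the two words curve by curve, and we do not claim that the particular word drawn in \cite{Lee} is Hurwitz equivalent to ours.
\end{remark}

All the relations in Theorem~\ref{thm:main} are cases of one relation. Tile $\CC$ by equilateral triangles with vertices in $\Lambda=\ZZ[\zeta]$, where $\zeta=e^{i\pi/3}$. By a \emph{polygon} we mean a convex union $P$ of finitely many of these triangles. Its angles are $\pi/3$ or $2\pi/3$, so it defines a smooth projective toric surface $X_P$, embedded by the monomials in $P\cap\Lambda$. In Section~\ref{sec:words} we define a surface $\Sigma_P$ with one boundary curve $\delta_T$ for each triangle $T$. We also define an explicit word $W_v$ of $0$, $1$ or $6$ twists for each $v\in P\cap\Lambda$, which depends only on the triangles of $P$ that contain $v$.

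\begin{theorem}\label{thm:polygon}
A Lefschetz pencil of hyperplane sections of $X_P$ has fiber $\Sigma_P$ and monodromy factorization
\[
\prod_{v\in P\cap\Lambda}W_v=\prod_{T\subset P}t_{\delta_T}.
\]
The product may be taken, from left to right, in any order in which $v$ precedes $v+1$, $v+\zeta$ and $v+\zeta^2$.
\end{theorem}

Section~\ref{sec:top} deduces Theorem~\ref{thm:main} from this by comparing a triangle, a square and a trapezoid. Section~\ref{sec:hol} proves Theorem~\ref{thm:polygon} by means of the pencil
\[
\sum_{v\in P\cap\Lambda}(w-v)(-s)^{|v|^2}z^v=0,\qquad w\in\PP^1,
\]
for small $s>0$. Here each lattice point serves both as an exponent and as a complex number. The member $w$ can be singular only when some coefficient $w-v$ is small, and then only the neighbors of $v$ matter. The total space is known from the start, and the only Hurwitz moves are exchanges of twists about disjoint curves.

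Several ingredients come from earlier work. Letting $s\to0$ is the toric degeneration of Mumford \cite{Mum}, familiar from Viro's patchworking. Its limit is the union of planes used by Moishezon and Teicher \cite{MT} and in \cite{HH,Lee}. The idea that the genus $1$ pieces correspond to a square, a trapezoid and a triangle is Lee's, and appears as a heuristic remark at the end of \cite[Section 3]{Lee}. Toric degenerations were used to find mapping class relations by Diemer, Katzarkov and Kerr \cite{DKK}, and to find vanishing cycles by Cr\'etois and Lang \cite{CL}. Our six curves at an interior lattice point are the ones that Hacking and Keating \cite{HK} attach to an exceptional collection on the toric del Pezzo surface of degree $6$. Obtaining them from a single curve by a cyclic symmetry is a device also used by Kerr \cite{Kerr}. No monodromy computation from these papers is assumed.

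\section{Preliminaries}

\subsection{Lefschetz pencils and monodromy factorizations}
A pencil of hyperplane sections of a smooth projective surface is a Lefschetz pencil if its base points are transverse and each singular member has one node and no other singularity. These pencils form a connected open set in a Grassmannian, so they are all isomorphic.

Fix a regular member and remove small discs around the $b$ base points. Choose disjoint paths to the critical values, numbered counterclockwise around the regular value. Their vanishing cycles form a \emph{distinguished system} and satisfy
\[
t_{c_n}\cdots t_{c_1}=t_{\delta_1}\cdots t_{\delta_b},
\]
where the rightmost twist acts first. This is a \emph{monodromy factorization}. It is unique up to Hurwitz equivalence \cite{BH}. As in \cite{Lee}, the $8$-holed torus relations on $\PP^2\#\overline{\PP^2}$ and on $\PP^1\times\PP^1$ are the monodromy factorizations for cubics through a point and for curves of bidegree $(2,2)$.

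We use the following criterion once, to recognize a vanishing cycle.

\begin{lemma}\label{lem:magnus}
Let $c$ and $l$ be simple closed curves on $\Sigma_g^b$, $b>0$. If $l$ is nonseparating and becomes null-homotopic when a disc is attached along $c$, then $c$ is isotopic to $l$.
\end{lemma}

\begin{proof}
The curve $l$ belongs to a free basis of $\pi_1$. Write $c$ as a cyclically reduced word in this basis. Magnus's Freiheitssatz \cite[Chapter II, Section 5]{LS} says that every nontrivial element of the normal closure of $c$ involves all the letters of $c$. So $c$ is a power of $l$, and abelianizing shows that the exponent is $\pm1$.
\end{proof}

\subsection{Opening nodes}\label{sec:nodes}
Consider a family of compact complex curves $C$, possibly with boundary and marked points, depending on $s\in[0,s_0]$ and on further parameters. Suppose that the family is a submersion, also along the boundary, except at nodes over $s=0$, and that near these it is given by $\xi\xi'=s$.

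For $s=0$ define $\widehat C$ by replacing each node with a circle: the circles of directions of the two branches are glued by $\arg\xi+\arg\xi'=0$. For $s>0$ put $\widehat C=C$. The surfaces $\widehat C$ form a fiber bundle over the whole parameter space. Indeed, $(|\xi|-|\xi'|,\arg\xi)$ trivializes each neck, and Ehresmann's theorem applies elsewhere. This is the standard real oriented blow-up; see \cite[Chapter X, Section 9]{ACG}.

If an arc passes from the $\xi$-branch to the $\xi'$-branch, an extra turn of $2\pi$ in $\arg\xi$ changes it by the right-handed twist about the neck.

\section{Topological construction of the factorizations}\label{sec:top}

\subsection{The surface and the words}\label{sec:words}
Fix an angle $\theta\in(-\pi/3,-\pi/6)$ that is not the argument of a lattice vector. Let $\gamma_v$ be the ray from $v$ to $\infty$ in the direction $e^{i\theta}$.

For each triangle $T$ of $P$ take a copy $S_T$ of the Riemann sphere, and remove a small disc around $\infty$, with boundary $\delta_T$. Whenever triangles $T=uvp$ and $T'=uvq$ of $P$ share an edge, replace the points $p\in S_T$ and $q\in S_{T'}$ by their circles of directions. Glue these circles by the reflection in the line $uv$, and call the resulting curve $m_{uv}$. This defines the oriented surface $\Sigma_P$. Its genus is the number of interior lattice points of $P$.

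The \emph{star} of $v$ is the set of triangles of $P$ containing $v$. It has $n_v=1$, $2$, $3$ or $6$ members. For each $T$ in the star, remove from $S_T$ a thin neighborhood of $\gamma_v$ and of the circles at its ends, and let $c_{T,v}$ be the boundary of this neighborhood. The remaining pieces form a subsurface $\Sigma_v$ bounded by the curves $c_{T,v}$. It is a disc, an annulus, a pair of pants or a $6$-holed torus, according to the value of $n_v$.

Suppose $n_v=6$. Let $m_k\subset\Sigma_v$ be the curve of the edge from $v$ to $v+\zeta^k$, for $k\in\ZZ/6$. Let $N_v$ be the union of the six spheres of the star, with the discs at $\infty$ put back and the points (or circles) at $v$ deleted. Then $\Sigma_v$ is a deformation retract of $N_v$. In each sphere draw the arc of the circumcircle of $T$ that joins the other two vertices and avoids $v$. These arcs match under the reflections and form a simple closed curve in $N_v$. Isotope it into $\Sigma_v$ and call it $l_0$. Put
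\[
\tau_k=t_{m_{k-1}}t_{m_k}^{-1}t_{m_{k+1}},\qquad l_j=\tau_0\cdots\tau_{j-1}(l_0)\quad(1\le j\le5).
\]

\begin{definition}
The word $W_v$ is
\begin{itemize}
\item empty, if $n_v=1$;
\item $t_{c_{T,v}}$ for either triangle $T$ (the two curves are isotopic), if $n_v=2$;
\item $t_{c_{T,v}}$ for the middle triangle $T$, if $n_v=3$;
\item $t_{l_0}t_{l_1}\cdots t_{l_5}$, if $n_v=6$.
\end{itemize}
\end{definition}

Call an order \emph{admissible} if it is as in Theorem~\ref{thm:polygon}. If $v$ and $v'$ are not adjacent, then $\Sigma_v$ and $\Sigma_{v'}$ are disjoint. So all admissible orders give the same word, up to exchanging twists about disjoint curves. The whole construction commutes with lattice translations.

Now let $Q\subset P$ be a smaller polygon. A sphere $S_T$ with $T\subset Q$ has an extra circle in $\Sigma_P$ at each vertex $p$ whose opposite edge lies in $\partial Q$ but not in $\partial P$. Slit $S_T$ along $\gamma_p$ for each such $p$, which merges the extra circles with $\delta_T$. In $\Sigma_Q$ these slits only push the boundary inward. We therefore get an embedding
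\[
\iota_Q:\Sigma_Q\to\Sigma_P
\]
which is the identity away from the slits. If $v$ has the same star in $Q$ and in $P$, then the only possible slit in a sphere of this star is $\gamma_v$, which misses $\Sigma_v$. Hence
\begin{equation}\label{eq:local}
\iota_Q(W_v)=W_v\quad\text{whenever $v$ has the same star in $Q$ and in $P$.}
\end{equation}

\subsection{The recursive formula}
Write $(a,b)$ for $a+b\zeta^2$. Then $1,\zeta,\zeta^2$ are $(1,0),(1,1),(0,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:polygon}]
Consider the polygons
\[
\Delta_d=\{0\le a\le b\le d\},\qquad A=\Delta_3\cap\{b\ge1\},\qquad R=[0,2]\times[1,3].
\]
Their linear systems are the plane curves of degree $d$, the cubics through a point, and the curves of bidegree $(2,2)$. The triangle $\Delta_d$ has $d^2$ triangles and $g_d$ interior lattice points, and its word has length $6g_d+3(d-1)=3(d-1)^2$. The lengths of the words $W_{(a,b)}=W_{ab}$ for $A$ and $R$ are as follows, with $(0,1)$ at the lower left:
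\[
A:\ \begin{matrix}0&1&1&0\\1&6&1&\\1&1&&\end{matrix}
\qquad\qquad
R:\ \begin{matrix}0&1&1\\1&6&1\\1&1&0\end{matrix}
\]
By Theorem~\ref{thm:polygon}, each of the two $8$-holed torus relations has the word
\[
W_{01}W_{11}W_{02}W_{12}W_{13}W_{22}W_{23},
\]
formed in its own polygon. Put
\[
\mathbb A=W_{12}W_{13}W_{22}W_{23}\ \text{ in }A,\qquad
\mathbb B_1=W_{02}W_{12}W_{13},\quad \mathbb B_2=W_{12}W_{13}\ \text{ in }R.
\]
These have lengths $9$, $8$ and $7$. Order $\Delta_{d-1}$ row by row and write its word as $B_{3(d-2)^2}\cdots B_1$. The top row contributes the last $d-2$ twists, so the rows $b\le d-2$ contribute $B_{3(d-2)^2}\cdots B_{d-1}$.

Let $j$ be the embedding given by $\Delta_{d-1}\subset\Delta_d$. Let $i_1$ be given by the translate of $A$, and $i_k$ for $2\le k\le d-2$ by the translate of $R$, in each case by the vector $(d-2-k,d-3)$. Order the lattice points of $\Delta_d$ by taking the rows $b\le d-2$ first, and then the top two rows column by column:
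\[
(0,d-1),\ (0,d),\ (1,d-1),\ (1,d),\ \dots,\ (d-1,d-1),\ (d-1,d),\ (d,d).
\]
This order is admissible. By \eqref{eq:local}:
\begin{itemize}
\item the rows $b\le d-2$ contribute $j(B_{3(d-2)^2}\cdots B_{d-1})$;
\item the columns $a=0,1$ contribute $i_{d-2}(\mathbb B_1)$;
\item each column $a$ with $2\le a\le d-3$ contributes $i_{d-1-a}(\mathbb B_2)$;
\item the columns $a\ge d-2$ contribute $i_1(\mathbb A)$.
\end{itemize}
This is \eqref{eq:main}.

It remains to check the overlaps. Consecutive translates share a strip of $4$ triangles, and the other pairs share no triangle. The union of the translates shares a strip of $2d-3$ triangles with $\Delta_{d-1}$. After slitting, a strip of $n$ triangles gives a chain of $n-2$ pairs of pants with an annulus at each end, which is $\Sigma_0^n$.
\end{proof}

\subsection{Breeding}
To \emph{breed} two relations is to embed them in one surface so that some vanishing cycles of each are boundary curves of the other, multiply them, and cancel these twists.

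\begin{proof}[Proof of Corollary~\ref{cor:breed}]
Let $\phi$ be one of the coordinates $a,b$. Suppose that the lines $\phi=n$ and $\phi=n+1$, with $n\in\ZZ$, both meet the interior of $P$. Put
\[
Q_-=P\cap\{\phi\le n+1\},\qquad Q_+=P\cap\{\phi\ge n\}.
\]
Each triangle $T$ between the lines has an edge on one line and its apex $p$ on the other. Let $M_-$ and $M_+$ be the products of the twists $t_{c_{T,p}}$ with $\phi(p)=n$ and with $\phi(p)=n+1$, respectively. Write the word of $P$ as $W_-W_+$, where $W_-$ comes from the points with $\phi\le n$.

In $Q_-$, the lattice points on $\phi=n+1$ contribute $M_+$. The embedding $\iota_{Q_-}$ slits exactly the triangles with $\phi(p)=n$, and sends their boundary curves to $c_{T,p}$. The situation for $Q_+$ is symmetric. So the relations of $Q_-$ and $Q_+$ embed as
\[
W_-M_+=D_-M_-,\qquad M_-W_+=D_+M_+,
\]
where $D_\pm$ is the product of the $t_{\delta_T}$ over the unslit triangles of $Q_\pm$. The multitwists $M_\pm$ and $D_\pm$ commute with one another. Multiplying and cancelling gives $W_-W_+=D_-D_+$, which is the relation of $P$.

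Apply this to $\Delta_d$ with $\phi=b$ and $n=d-2$. The pieces are $\Delta_{d-1}$ and a trapezoid of height $2$. The cuts $\phi=a$, $n=1,\dots,d-3$, divide the trapezoid into $d-3$ copies of $R$ and one copy of $A$. Repeating down to $\Delta_3$ uses $\sum_{e=4}^d(e-2)=g_d-1$ copies of $A$ or $R$.
\end{proof}

\begin{remark}
The relation of Theorem~\ref{thm:polygon} has a short explanation inside the mapping class group. For every $v$,
\[
W_v=\prod_{T\ni v}t_{c_{T,v}}\prod_{e\ni v}t_{m_e}^{-1},
\]
where $e$ runs over interior edges. This is evident for $n_v\le3$. For $n_v=6$ it is a $6$-holed torus relation, namely the case of the theorem in which $P$ is the unit hexagon. Multiplying over $v$ and using one lantern relation in each $S_T$ gives $\prod t_{\delta_T}$.
\end{remark}

\section{Monodromy of the holomorphic pencil}\label{sec:hol}

In this section we prove Theorem~\ref{thm:polygon}.

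\subsection{The pencil and its fiber}
Let $z$ range over the torus $\operatorname{Hom}(\Lambda,\CC^*)$. Write $z^v$ for its value at $v$, and put $z_k=z^{\zeta^k}$. In the projective space with coordinates $x_v$, $v\in P\cap\Lambda$, let $X_s$ be the closure of the set $x_v=(-s)^{|v|^2}z^v$. For $s>0$ it is projectively equivalent to $X_P$. Let $X_0$ be the limit. We study the pencil
\[
h=\frac{\sum v\,x_v}{\sum x_v},\qquad C_{w,s}=X_s\cap\Big\{\sum(w-v)x_v=0\Big\}.
\]

In the chart $x_v\ne0$ put $y(\mu)=x_{v+\mu}/x_v$, and put $y_k=y(\zeta^k)$ for those $k$ with $v+\zeta^k\in P$. After a translation in the torus, $y(\mu)=(-s)^{|\mu|^2}z^\mu$. If $\mu=p\zeta^k+q\zeta^{k+1}$ with $p,q\ge0$, then
\begin{equation}\label{eq:mono}
y(\mu)=(-s)^{|\mu|^2-p-q}\,y_k^p\,y_{k+1}^q ,
\end{equation}
and the exponent of $-s$ is positive when $|\mu|>1$. So $y=(y_k)$ identifies the chart of $X_s$ with the closure $Z_s$ of $\{y_k=-sz_k\}$. It depends only on the star of $v$, and $Z_s=sZ_1$ for $s>0$. Whenever the variables on the left exist, we have
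\[
y_{k-1}y_{k+1}=-sy_k,\qquad y_ky_{k+3}=s^2 .
\]
Hence the limit $Z_0$ is the union of the coordinate planes $(y_k,y_{k+1})$, and $X_0$ is a union of planes, one for each triangle. Where $y_k\ne0$, these relations express all coordinates in terms of $s,y_k,y_{k\pm1}$. If the $k$th edge is interior, one equation remains:
\begin{equation}\label{eq:node}
\xi\xi'=s,\qquad \xi=y_{k-1},\quad \xi'=-y_{k+1}/y_k .
\end{equation}
Otherwise no equation remains.

Let $w\in\PP^1$ be different from the lattice points of $P$. Then $C_{w,0}$ is a union of lines that avoid the coordinate points. Near a node its equation can be solved for $y_k$, so Section~\ref{sec:nodes} applies. The line in the plane of $T=uvp$ is parametrized by $\lambda\in\PP^1$ as
\begin{equation}\label{eq:line}
[x_u:x_v:x_p]=\Big[(v-p)\frac{\lambda-u}{w-u}:(p-u)\frac{\lambda-v}{w-v}:(u-v)\frac{\lambda-p}{w-p}\Big],
\end{equation}
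with the denominators omitted if $w=\infty$. It meets the coordinate line of the edge $uv$ at $\lambda=p$. The pencil has one transverse base point in this plane, namely $[v-p:p-u:u-v]$, and it lies at $\lambda=w$. Thus, as $w$ varies, the nodes stay at the vertices of $T$ and the base point follows $w$. For small $s$ the base points remain transverse, one near each plane.

\begin{lemma}\label{lem:fiber}
The coordinates $\lambda$ identify $\widehat C_{\infty,0}$, with discs around its base points removed, with $\Sigma_P$.
\end{lemma}

\begin{proof}
Only the gluing needs checking. At the node of the edge shared by $uvp$ and $uvq$ we have $x_u=-x_v$. So \eqref{eq:node} glues by $\arg(x_p/x_v)=-\arg(x_q/x_v)$. The reflection in $uv$ does exactly this, since it takes
\[
\frac{x_p}{x_v}=\frac{(u-v)(\lambda-p)}{(p-u)(\lambda-v)}
\]
to the complex conjugate of the same expression for $q$.
\end{proof}

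\subsection{The critical points}
In the chart at $v$, regard $h$ as a function of $(y,s)$ through \eqref{eq:mono}. Since $y(\mu)$ is homogeneous of degree $|\mu|^2$ in $(y,s)$, the function
\[
H_r(y,s)=\frac{h(ry,rs)-v}{r}
\]
extends smoothly to $r=0$, where it is $H_0=\sum_k\zeta^ky_k$.

\begin{lemma}\label{lem:crit}
\begin{itemize}
\item[(a)] The critical points of $H_0$ on $Z_1$ are nondegenerate, and their number is the length of $W_v$. If $n_v=6$, the critical values are the six roots of $\eta^6=-432$.
\item[(b)] For small $s>0$, $h$ is a Lefschetz pencil on $X_s$. Its critical points are the points $y=sy'$ in the various charts, where $y'$ is a critical point of $H_s(\,\cdot\,,1)$ on $Z_1$ that continues one of those in \textup{(a)}.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On $Z_1$ we have $-H_0=\sum\zeta^kz_k$. If $n_v\le3$, rotate so that $k=0,\dots,n_v$. For $n_v=1$ the function is linear on $\CC^2$. For $n_v=2$ and $n_v=3$, since $z_1=z_0z_2$, it is
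\begin{equation}\label{eq:bdry}
\zeta(z_0+\zeta)z_2+z_0\ \text{ on }\CC^2,\qquad
\zeta(z_0+\zeta)z_2+z_0-z_0^{-1}\ \text{ on }\CC^*\times\CC .
\end{equation}
Each has one critical point, which is nondegenerate and lies on the line $z_0=-\zeta$.

If $n_v=6$, let $k$ run over $0,2,4$. Then $z_0z_2z_4=1$ and $-H_0=\sum e_k$, where $e_k=\zeta^k(z_k-z_k^{-1})$. Put $u_k=z_k+z_k^{-1}$. A point is critical exactly when $\zeta^ku_k=\nu$ is independent of $k$. The $u_k$ identify the quotient of the torus by $z\mapsto z^{-1}$ with the cubic $\sum u_k^2-u_0u_2u_4=4$, so the condition on $\nu$ is $\nu^3=-4$. At such a point
\[
e_k^2=\nu^2-4\zeta^{2k},\qquad
e_{k-2}e_{k+2}=\zeta^{2k}(2u_k-u_{k-2}u_{k+2})=2\nu\zeta^k-\nu^2 .
\]
The Hessian determinant in $\log z_0,\log z_2$ is $\sum e_{k-2}e_{k+2}=-3\nu^2\ne0$. Also $H_0^2=3\nu^2-6\nu^2=-3\nu^2$. Since inversion changes the sign of $H_0$, there are six critical points, with the stated values.

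(b) On $Z_s$ we have $h(sy')=v+sH_s(y',1)$. So the points described are nondegenerate critical points, and their values are distinct. To see that there are no others, take singular points $x\in C_{w,s}$ with $s\to0$, and pass to a convergent subsequence.

Write $w=w_1/w_0$ with $|w_0|^2+|w_1|^2=1$, and put $\omega_v=(w_1-w_0v)x_v$. Differentiating the equation of $C_{w,s}$ along the torus action gives
\[
\sum\omega_v=\sum v\,\omega_v=\sum\bar v\,\omega_v=0 .
\]
The limit of $x$ is supported on the vertices of one triangle. These are affinely independent, so every $\omega_v$ tends to $0$. Hence, for some $v$, we have $\eta=w-v\to0$ and $y\to0$ in the chart at $v$. In this chart the equations give
\[
\sum_{\mu\ne0}\mu(\mu-\eta)y(\mu)=\sum_{\mu\neq0}\bar\mu(\mu-\eta)y(\mu)=0 .
\]
Suppose $\|y\|/s\to\infty$, and divide by $\|y\|$. By \eqref{eq:mono}, a limit of $y/\|y\|$ is a unit vector of $Z_0$ with $\sum\zeta^{2k}y_k=\sum y_k=0$. This is impossible for a vector supported on two consecutive indices. So $y/s$ is bounded, and a subsequence converges to a critical point of $H_0$ on $Z_1$. By nondegeneracy, $y/s$ is eventually its continuation.
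\end{proof}

\subsection{The vanishing cycles are local}
In the chart at $v$, let $U$ be the ball $\|y\|\le1/2$, and put
\[
F(r,\eta,s)=\{y\in Z_s\cap U: H_r(y,s)=\eta\},\qquad 0\le r\le1 .
\]
On $Z_0$ we have
\begin{equation}\label{eq:Hr}
H_r=\frac{\sum\zeta^ky_k}{1+r\sum y_k},
\end{equation}
and the denominator does not vanish on $Z_0\cap U$. Thus $F(r,0,0)$ consists of one linear disc through the origin in each plane. These discs cross $\partial U$ transversely and away from the coordinate axes. By compactness there is a small $\epsilon>0$ such that $F(r,\eta,s)$ is transverse to $\partial U$ whenever $|\eta|\le\epsilon$ and $s\le\epsilon$. We take $\epsilon$ so small that each disc $|w-v|\le\epsilon$ misses the rays of the other lattice points of $P$. We then take $s$ much smaller than $\epsilon$, and put $\eta_0=\epsilon e^{i\theta}$.

The reference fiber is $C_{\infty,s}$, identified with $\Sigma_P$ by Lemma~\ref{lem:fiber} and Section~\ref{sec:nodes}. We reach the critical values near $v$ by following $\gamma_v$ from $\infty$ to $v+\eta_0$ and continuing inside the disc $|w-v|\le\epsilon$. The monodromy factorization is then a product of one word for each $v$, written from left to right in order of increasing $\im(e^{-i\theta}v)$. This order is admissible by the choice of $\theta$. It remains to show that the word at $v$ is $W_v$.

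\begin{lemma}\label{lem:transport}
The word at $v$ is obtained from a distinguished system of vanishing cycles of $H_0$ in $F(0,\eta_0,s)$ by three successive transports:
\begin{itemize}
\item[(i)] decrease $s$ to $0$;
\item[(ii)] increase $r$ to $1$, arriving at $\widehat F(1,\eta_0,0)\subset\widehat C_{v+\eta_0,0}$;
\item[(iii)] move $w$ along $\gamma_v$ to $\infty$ in the family $\widehat C_{w,0}$.
\end{itemize}
They carry $F(0,\eta_0,s)$ onto $\Sigma_v$, and the boundary circle near the plane of $T$ to $c_{T,v}$.
\end{lemma}

\begin{proof}
For $r>0$, the function $H_r$ on $Z_s\cap U$ is a rescaling of $h$ on $Z_{rs}\cap rU$. So Lemma~\ref{lem:crit} lists its critical points for all $r\in[0,1]$. They are nondegenerate, vary continuously, and have distinct values of size $O(s)$. Thus the $H_r$ form a family of Lefschetz fibrations over $|\eta|\le\epsilon$. A distinguished system for $H_0$ is carried to one for $H_1=h-v$.

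The word at $v$ is therefore obtained by increasing $r$, then moving $w$, and finally decreasing $s$ to $0$. By Section~\ref{sec:nodes}, the surfaces form bundles over the two rectangles with coordinates $(r,s)$ and $(w,s)$. So we may decrease $s$ first.

For the last assertion, let $w=v+\eta_0$ and $T=uvp$. The ball $U$ meets the line \eqref{eq:line} in a round disc. This disc contains $\lambda=u,p,\infty$, where $\|y\|=O(\epsilon)$. It does not contain $\lambda=v$, which is outside the chart, or the base point $\lambda=w$, where $\|y\|=\sqrt2$. Its complement in the $\lambda$-sphere is therefore a Euclidean disc containing the segment $[v,w]$ and neither $u$ nor $p$. As the base point moves along $\gamma_v$, this complement is carried to a regular neighborhood of $\gamma_v$.
\end{proof}

This settles the case $n_v\le3$. For $n_v=2$ or $3$, the singular fiber of $H_0$ contains the line $z_0=-\zeta$, by \eqref{eq:bdry}. So the vanishing cycle is parallel to the boundary circle in which this line meets $\partial U$. On the line, $y_0$ and (if present) $y_3$ are $O(s)$, so this circle is near the plane $(y_1,y_2)$. The word at $v$ is thus $t_{c_{T,v}}$ for the triangle with vertices $v,v+\zeta,v+\zeta^2$, and this is $W_v$.

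For $n_v=6$, Lemma~\ref{lem:transport} gives six twists in $\Sigma_v$ that depend only on the star. This is all that \eqref{eq:local} and Theorem~\ref{thm:main} require. We finish by showing that they are the explicit twists of $W_v$.

\subsection{The six curves at an interior point}
For $a\in(\CC^*)^6$ let
\[
E(a,s)=\Big\{y\in Z_s:1+\sum a_ky_k=0\Big\}.
\]
For $s>0$ this is the level curve $\sum a_kz_k=1/s$. Rescaling to $\partial U$, as above, shows that these curves are transverse to all large spheres, locally uniformly in the parameters. So their ends are products, and we may transport them as if they were compact. By \eqref{eq:Hr}, $F(r,\eta,0)$ is the part in $U$ of $E(a,0)$, where
\begin{equation}\label{eq:ak}
a_k=r-\zeta^k/\eta .
\end{equation}
For $r=1$ this $E(a,0)$ is the part of $C_{v+\eta,0}$ in the chart at $v$. In particular $\widehat E((1,\dots,1),0)=N_v$.

The curve $E(a,0)$ is a cycle of six affine lines with nodes at $y_k=-1/a_k$. Choose $\alpha\in\RR^6$ with $\alpha_k\equiv\arg a_k \pmod{2\pi}$, and join consecutive nodes by straight segments. In the coordinates \eqref{eq:node}, one segment arrives at the $k$th node with $\arg\xi\equiv\pi-\alpha_{k-1}$. The next leaves with $-\arg\xi'\equiv\pi-\alpha_k+\alpha_{k+1}$. Connect them by turning through the angle
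\[
\alpha_{k-1}-\alpha_k+\alpha_{k+1}
\]
in $\arg\xi$. This defines a nonseparating curve $L(\alpha)$ in $\widehat E(a,0)$, and hence in $E(a,s)$ for small $s$. It has the following properties.
\begin{itemize}
\item It varies continuously with $(a,\alpha)$.
\item Adding $2\pi$ to $\alpha_k$ applies $\tau_k$ to it.
\item If all $a_k=1$, then $L(0)$ is the limit of the oval on which all $z_k$ are positive. It is also $l_0$, because the segments become arcs of circumcircles in the coordinate $\lambda$.
\end{itemize}

By Lemma~\ref{lem:crit}, the critical values of $H_0$ on $Z_s$ are $s\kappa e^{i\theta_j}$, where $\kappa=432^{1/6}$ and $\theta_j=(2j-1)\pi/6$ for $0\le j\le5$.

\begin{lemma}\label{lem:radial}
The vanishing cycle of $H_0$ along the radial path from $\eta=\epsilon e^{i\theta_j}$ is $L(\alpha)$, where $\alpha_k\in(-\pi,\pi)$ is the argument of $a_k=-\zeta^k/\eta$.
\end{lemma}

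\begin{proof}
Permuting the $y_k$ cyclically multiplies $H_0$ by a power of $\zeta$, so we may take $j=0$. Then $\alpha=\frac\pi6(-5,-3,-1,1,3,5)$. Put
\[
\beta=\alpha+\tfrac\pi2(1,2,1,-1,-2,-1)=\tfrac\pi6(-2,3,2,-2,-3,2),\qquad
\Psi_\rho=\sum_{k=0}^5e^{i\rho\beta_k}z_k\quad(0\le\rho\le1).
\]
The vector $\beta-\alpha$ lists the values at the $\zeta^k$ of a real linear function. So a translation in the torus turns $e^{i\pi/6}H_0/s=\sum e^{i\alpha_k}z_k$ into $\Psi_1$, and $L(\alpha)$ into $L(\beta)$. We must show that $L(\beta)$ is the vanishing cycle $c$ of $\Psi_1$ along the real ray from $\kappa$.

On the quadrant where all $z_k$ are positive,
\begin{equation}\label{eq:ineq}
\re\Psi_\rho\ \ge\ \tfrac12\big(z_0+z_0^{-1}+z_2+z_2^{-1}\big)\ \ge\ 2 .
\end{equation}
Since $E(a,s)$ is smooth for $|a_k|=1$ and small $s$, the critical values of all the $\Psi_\rho$ lie in one disc $|\Psi|<M$. The sets $\{\re\Psi_\rho>M\}$ together form a bundle of level curves over the product of $[0,1]$ with a half-plane. By \eqref{eq:ineq}, a large oval $\Gamma$ of $\Psi_0$ in the quadrant lies in all of these sets. So it defines a free homotopy class in the level curves that is invariant under transport. This class is $L(0)$ for $\rho=0$, and therefore $L(\beta)$ for $\rho=1$.

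By \eqref{eq:ineq} again, $\Gamma$ bounds a disc in $\{\re\Psi_1\ge2\}$. The critical values of $\Psi_1$ are the numbers $\kappa\zeta^j$, and $2<\kappa<4$, so this set contains just one critical point. It is homotopy equivalent to a level curve with a disc attached along $c$. Lemma~\ref{lem:magnus} gives $c=L(\beta)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:polygon}]
Let the $j$th path run from $\eta_0$ counterclockwise along $|\eta|=\epsilon$ to the angle $\theta_j$, and then radially inward. After a small perturbation these paths are disjoint. Their counterclockwise order at $\eta_0$ is $j=5,4,\dots,0$.

Carry the curve of Lemma~\ref{lem:radial} back to $\eta_0$. It becomes $L(\alpha)$ with
\[
\alpha_k=\Big(\frac{k\pi}{3}-\theta-\pi\Big)+\begin{cases}2\pi,&0\le k<j,\\0,&j\le k\le5.\end{cases}
\]
The term in parentheses lies in $(-\pi,\pi)$. During the transports (ii) and (iii) of Lemma~\ref{lem:transport}, the coefficient \eqref{eq:ak} is never real until it reaches $1$ at $\eta=\infty$. So this term is carried to $0$, and the $j$th vanishing cycle is $\tau_0\cdots\tau_{j-1}(l_0)=l_j$. The word at $v$ is $t_{l_0}\cdots t_{l_5}=W_v$.
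\end{proof}

\end{document}
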